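\documentclass[oneside, 12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Analytic and co-analytic projections]
{A short proof of the sharp inequality for power means of the analytic and co-analytic projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melentijevi\'{c} and Markovi\'{c} found the best constant in the inequality
$\|(|P_+f|^s+|P_-f|^s)^{1/s}\|_p\le C\|f\|_p$ for the analytic and co-analytic projections on the circle, when $p\ge2$ and $s\le p$, when $p<2$ and $s\le 2$, and when $p\le\frac54$ and $s\le4$. We give a short, self-contained proof of their theorem. It treats all $1<p<\infty$ at once and is valid for $0<s\le\max\{p,\frac p{p-1}\}$. A monotonicity property of the classical subharmonic minorant, which amounts to the concavity of the sine, reduces the problem to the one-variable inequality of Pichorides and Verbitsky. The argument also gives a stronger quadratic inequality and its vector-valued form.
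\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\mathbf{T}$ is the unit circle with normalized arc length, $1<p<\infty$, and $\|\cdot\|_p$ is the norm of $L^p(\mathbf{T})$. A function $f\in L^p(\mathbf{T})$ is the sum of its analytic and co-analytic projections
\begin{equation*}
P_+f(\zeta)=\sum_{n\ge0}\hat f(n)\zeta^n,\qquad P_-f(\zeta)=\sum_{n<0}\hat f(n)\zeta^n ,
\end{equation*}
and by a theorem of M. Riesz both projections are bounded on $L^p(\mathbf{T})$. For $s>0$ let $C_{s,p}$ be the least constant for which
\begin{equation*}
\big\|(|P_+f|^s+|P_-f|^s)^{\frac1s}\big\|_p\le C_{s,p}\|f\|_p,\qquad f\in L^p(\mathbf{T}).
\end{equation*}
We put
\begin{equation*}
q=\max\Big\{p,\frac p{p-1}\Big\}\ge2,\qquad \beta=\frac\pi{2q}.
\end{equation*}
Thus $\sin\beta=\cos\frac\pi{2p}$ if $p\le2$, and $\sin\beta=\sin\frac\pi{2p}$ if $p\ge2$.

For real-valued functions, the sharp forms of Riesz's theorem are due to Pichorides \cite{PICHORIDES} and Verbitsky \cite{VERBITSKY}; see also Ess\'{e}n \cite{ESSEN}. Hollenbeck and Verbitsky \cite{HV.JFA, HV.OTAA} passed to complex-valued functions and showed that $C_{\infty,p}=1/\sin\frac\pi p$, where $s=\infty$ stands for the maximum of $|P_+f|$ and $|P_-f|$. (Since $C_{\infty,p}\le C_{s,p}\le2^{1/s}C_{\infty,p}$, this number is also the limit of $C_{s,p}$ as $s\to\infty$.) In \cite{HV.OTAA} they conjectured that $C_{s,p}=2^{1/s}/(2\sin\beta)$ for $s<1/\sin^2\beta$.

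Kalaj \cite{KALAJ} proved this formula for $s=2$. The main theorem of Melentijevi\'{c} and Markovi\'{c} \cite[Theorem 1.1]{MM} establishes it in the three ranges
\begin{equation}\label{EQ.RANGES}
1<p\le\tfrac54,\ \ s\le4;\qquad \tfrac54<p<2,\ \ s\le2;\qquad p\ge2,\ \ s\le p .
\end{equation}
Later, Melentijevi\'{c} \cite{MELENTIJEVIC} proved the conjecture for $p\ge2$ and for $p\le\frac43$, and Jaguzovi\'{c} \cite{JAGUZOVIC} obtained the formula for $\frac43<p<2$ and $s\le\frac p{p-1}$.

These proofs rest on the nonnegativity of a function of two real variables, which is checked separately for $p<2$ and $p>2$. In \cite{MM} one examines the stationary points in a rectangle and then the sides of the rectangle. For $p\ge2$, one of the sides requires twelve ranges of $p$ with numerical estimates. The corresponding side for $\frac43<p<2$ is the subject of \cite{JAGUZOVIC}, and again needs several cases and numerical estimates. In \cite{MELENTIJEVIC} one follows an implicitly defined curve of minima and proves delicate inequalities for hyperbolic functions along it.

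Our purpose is to give a short proof of the following result.

\begin{theorem}\label{TH.1}
For $1<p<\infty$ and $0<s\le q$ we have
\begin{equation*}
C_{s,p}=\frac{2^{\frac1s}}{2\sin\beta}.
\end{equation*}
\end{theorem}

Since $q\ge5$ for $p\le\frac54$, the theorem covers all three ranges \eqref{EQ.RANGES}. It also contains the result of \cite{JAGUZOVIC} quoted above. The statement follows from \cite{MELENTIJEVIC} and \cite{JAGUZOVIC} taken together, so what is new in Theorem \ref{TH.1} is the proof. We do not recover the results of \cite{MELENTIJEVIC} for $s>q$.

The upper estimate becomes easier once it is strengthened. We replace the power mean by a larger expression, the square root of a quadratic form. We have not found the resulting inequality in the literature.

\begin{theorem}\label{TH.2}
For $1<p<\infty$ and $f\in L^p(\mathbf{T})$ we have
\begin{equation*}
\Big\|\Big(|P_+f|\,|P_-f|+\frac q4\big(|P_+f|-|P_-f|\big)^2\Big)^{\frac12}\Big\|_p\le\frac{\|f\|_p}{2\sin\beta}.
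\end{equation*}
\end{theorem}

Like the earlier authors, we use a subharmonic function of the product $P_+f\cdot\overline{P_-f}$, a device due to Hollenbeck and Verbitsky. The new step is the monotonicity in Lemma \ref{LE.U}(i). It absorbs the difference $|P_+f|-|P_-f|$ and leaves only the classical inequality in one variable. No two-variable extremal problem and no numerical estimate is needed. The classical ingredients are proved along the way, so only standard facts on subharmonic functions are assumed.

\section{Lower estimate of the constants $C_{s,p}$}\label{SEC.LOWER}

We use the customary test functions, as in \cite{PICHORIDES, MM}. For $0<\gamma<\frac1p$ let $g(z)=\big(\frac{1+z}{1-z}\big)^\gamma$. This function belongs to the Hardy space $H^p$, satisfies $g(0)=1$, and has boundary values $|\cot\frac t2|^\gamma e^{\pm i\pi\gamma/2}$ at $z=e^{it}$. In particular, $\|g\|_p\to\infty$ as $\gamma\to\frac1p$.

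Let $\varepsilon=1$ and $c=\cos\frac{\pi\gamma}2$ if $p\le2$, and let $\varepsilon=-1$ and $c=\sin\frac{\pi\gamma}2$ if $p>2$. For $f=g+\varepsilon(\overline g-1)$ we have
\begin{equation*}
|f|\le2c|g|+1,\qquad |P_+f|=|g|,\qquad |P_-f|=|g-1|.
\end{equation*}
Both $|P_+f|$ and $|P_-f|$ are at least $|g|-1$, and hence
\begin{equation*}
2^{\frac1s}(\|g\|_p-1)\le\big\|(|P_+f|^s+|P_-f|^s)^{\frac1s}\big\|_p\le C_{s,p}(2c\|g\|_p+1).
\end{equation*}
As $\gamma\to\frac1p$ we have $c\to\sin\beta$. Therefore
\begin{equation}\label{EQ.LOWER}
C_{s,p}\ge\frac{2^{\frac1s}}{2\sin\beta}\qquad\text{for every } s>0 .
\end{equation}

\section{Proofs of Theorems \ref{TH.1} and \ref{TH.2}}\label{SEC.PROOF}

\subsection{Reduction to the quadratic inequality}
The following lemma is the well-known two-point inequality of Bonami \cite{BONAMI}; its right side equals $(\frac{x+y}2)^2+(q-1)(\frac{x-y}2)^2$.

\begin{lemma}\label{LE.MEANS}
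For $x,y\ge0$ and $0<s\le q$ we have
\begin{equation*}
\Big(\frac{x^s+y^s}2\Big)^{\frac2s}\le xy+\frac q4(x-y)^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Power means increase with their order, so we may take $s=q$. By continuity, homogeneity and symmetry we may also take $x=e^t$, $y=e^{-t}$ with $t\ge0$. The claim is then that $D(t)=\log(1+q\sinh^2t)-\frac2q\log\cosh qt$ is nonnegative. Now $D(0)=0$, and
\begin{equation*}
D'(t)=\frac{(q-2)\sinh qt-q\sinh((q-2)t)}{(1+q\sinh^2t)\cosh qt}\ge0
\end{equation*}
because $\sinh$ is convex on $[0,\infty)$ and vanishes at $0$.
\end{proof}

By this lemma, Theorem \ref{TH.2} gives $C_{s,p}\le2^{1/s}/(2\sin\beta)$ for $0<s\le q$. Together with \eqref{EQ.LOWER} this is Theorem \ref{TH.1}. It remains to prove Theorem \ref{TH.2}.

\subsection{The minorant}
Write a point of the quadrant $a,b\ge0$ as $a=r\sin\theta$, $b=r\cos\theta$, with $0\le\theta\le\frac\pi2$, and define the continuous function
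\begin{equation*}
U(a,b)=r^p\sin\varphi,\qquad\text{where}\quad \varphi=\varphi(\theta)=\min\Big\{p(\theta-\beta),\frac\pi2\Big\}.
\end{equation*}
For $p\le2$ this is Pichorides' function $\Re(a+ib)^p$. For $p\ge2$ it equals $-\Re(b+ia)^p$ in the sector $\theta\le\frac\pi p$, as does Verbitsky's function, and it equals $r^p$ outside that sector.

\begin{lemma}\label{LE.U}
Let $a,b,u\ge0$. Then:
\begin{itemize}
\item[(i)] $U(a,b)\le U\big(\sqrt{a^2+u},\sqrt{b^2+(q-1)u}\,\big)$;
\item[(ii)] $(a^2+b^2)^{\frac p2}\le\dfrac{a^p}{\sin^p\beta}-\cot\beta\cdot U(a,b)$;
\item[(iii)] the function $S(\xi)=U\big(|\Re\sqrt\xi|,|\Im\sqrt\xi|\big)$ is subharmonic on $\mathbf{C}$.
\end{itemize}
\end{lemma}

Note that $S$ does not depend on the choice of the square root. Parts (ii) and (iii) are essentially those of \cite{PICHORIDES, VERBITSKY}. We prove all three parts in Section \ref{SEC.LEMMA}.

\begin{proof}[Proof of Theorem \ref{TH.2}]
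Given $z,w\in\mathbf{C}$, put
\begin{equation*}
\xi=zw,\qquad a=|\Re\sqrt\xi|,\qquad b=|\Im\sqrt\xi|,\qquad u=\tfrac14\big(|z|^2+|w|^2-2|\xi|\big)\ge0,
\end{equation*}
and let $A=\sqrt{a^2+u}$, $B=\sqrt{b^2+(q-1)u}$. From $2a^2=|\xi|+\Re\xi$ and $a^2+b^2=|\xi|$ we get
\begin{equation*}
A=\tfrac12|z+\overline w|,\qquad A^2+B^2=|\xi|+qu .
\end{equation*}
Part (ii) of Lemma \ref{LE.U} at the point $(A,B)$, followed by part (i), gives
\begin{equation}\label{EQ.POINT}
(|\xi|+qu)^{\frac p2}\le\frac{A^p}{\sin^p\beta}-\cot\beta\cdot U(A,B)\le\frac{|z+\overline w|^p}{(2\sin\beta)^p}-\cot\beta\cdot S(\xi).
\end{equation}
Here $|\xi|+qu=|z||w|+\frac q4(|z|-|w|)^2$.

Let $f$ be a trigonometric polynomial. Then $g=P_+f$ and $h=\overline{P_-f}$ are analytic polynomials, $f=g+\overline h$, and $h(0)=0$. By part (iii) the function $S(gh)$ is subharmonic, so its mean over $\mathbf{T}$ is at least $S(g(0)h(0))=S(0)=0$. Integrating \eqref{EQ.POINT} over $\mathbf{T}$ with $z=g$ and $w=h$, we obtain the theorem for $f$. Since $P_\pm$ are bounded (as this case and Lemma \ref{LE.MEANS} show), the general case follows by the density of trigonometric polynomials and Fatou's lemma.
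\end{proof}

\section{Proof of Lemma \ref{LE.U}}\label{SEC.LEMMA}

Since $p\beta\le\frac\pi2$ and $p(\frac\pi2-\beta)\ge\frac\pi2$, we have $|\varphi|\le\frac\pi2$ and $\varphi(\frac\pi2)=\frac\pi2$. The function $\sin\varphi(\theta)$ is continuously differentiable, with derivative $p\cos\varphi\ge0$. This includes the range where $\varphi=\frac\pi2$, in which both expressions for the derivative vanish.

Put $\kappa=1-\frac2q=|1-\frac2p|\in[0,1)$. Parts (i) and (ii) both come from the inequality
\begin{equation}\label{EQ.KEY}
\cos(2\theta-\varphi)\ge\kappa\cos\varphi,\qquad 0\le\theta\le\frac\pi2 .
\end{equation}
Where $\varphi=\frac\pi2$, it reads $\sin2\theta\ge0$. Elsewhere $\varphi=p(\theta-\beta)$, and we set
\begin{equation*}
t=\frac\pi2+\varphi=p\theta\quad\text{if } p\ge2,\qquad\quad t=\frac\pi2-\varphi=p\Big(\frac\pi2-\theta\Big)\quad\text{if } p<2 .
\end{equation*}
In both cases $0\le t\le\pi$, $\cos\varphi=\sin t$ and $2\theta-\varphi=\frac\pi2-\kappa t$. So \eqref{EQ.KEY} becomes $\sin\kappa t\ge\kappa\sin t$, which holds because the sine is concave on $[0,\pi]$. (The same inequality for the sine is used in \cite{MM} to examine stationary points.)

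\begin{proof}[Proof of {\rm(i)}]
In the open quadrant the partial derivatives of $U$ are
\begin{equation*}
U_a=pr^{p-1}\cos(\theta-\varphi),\qquad U_b=-pr^{p-1}\sin(\theta-\varphi).
\end{equation*}
By the product formulas and \eqref{EQ.KEY},
\begin{equation*}\begin{split}
bU_a+(q-1)aU_b&=pr^p\big(\cos\theta\cos(\theta-\varphi)-(q-1)\sin\theta\sin(\theta-\varphi)\big)\\
&=\frac{pq}2\,r^p\big(\cos(2\theta-\varphi)-\kappa\cos\varphi\big)\ge0 .
\end{split}\end{equation*}
Thus $U_a/a+(q-1)U_b/b\ge0$ throughout the open quadrant. For $u>0$, the derivative in $u$ of the right side of (i) is half of this expression, evaluated at the point $(\sqrt{a^2+u},\sqrt{b^2+(q-1)u})$. The right side of (i) is therefore nondecreasing in $u\ge0$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By homogeneity and continuity, it suffices to show that
\begin{equation*}
R(\theta)=\frac{1+\cot\beta\sin\varphi}{\sin^p\theta},\qquad 0<\theta<\frac\pi2,
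\end{equation*}
is largest at $\theta=\beta$, where $\varphi=0$ and $R=\sin^{-p}\beta$. We have
\begin{equation*}
R'(\theta)=\frac{p\cot\beta\cos\theta}{\sin^{p+1}\theta}\big(Q(\theta)-Q(\beta)\big),\qquad Q(\theta)=\tan\theta\cos\varphi-\sin\varphi .
\end{equation*}
The function $Q$ is continuous and equals $-1$ where $\varphi=\frac\pi2$. Elsewhere,
\begin{equation*}
Q'(\theta)=\frac p{2\cos^2\theta}\Big(\Big(\frac2p-1\Big)\cos\varphi-\cos(2\theta-\varphi)\Big)\le0
\end{equation*}
by \eqref{EQ.KEY}, since $\frac2p-1\le\kappa$ and $\cos\varphi\ge0$. Hence $Q$ is nonincreasing, and so $R'\ge0$ for $\theta<\beta$ and $R'\le0$ for $\theta>\beta$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
For $\xi=-\rho e^{it}$ with $\rho>0$ and $|t|\le\pi$ we have
\begin{equation*}
S(\xi)=\rho^{\frac p2}H(t),\qquad H(t)=\sin\varphi(|t|/2).
\end{equation*}
Extend $H$ with period $2\pi$. Its derivative $H'(t)=\frac p2\operatorname{sgn}(t)\cos\varphi(|t|/2)$ tends to $0$ as $t\to\pm\pi$. So the only possible discontinuity of $H'$ in a period is at $t=0$, where it jumps by $p\cos p\beta\ge0$. Apart from finitely many points in a period, $H''+\frac{p^2}4H$ equals $0$ or $\frac{p^2}4$. Consequently
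\begin{equation*}
\Delta S=\rho^{\frac p2-2}\Big(H''+\frac{p^2}4H\Big)\ge0
\end{equation*}
in the sense of distributions on $\mathbf{C}\setminus\{0\}$. Finally, $S$ is continuous on $\mathbf{C}$, and an isolated point is removable for continuous subharmonic functions.
\end{proof}

\begin{remark}
The condition $s\le q$ is the limit of this argument. Part (i) with a number $s>q$ in place of $q$ would require $\sin\kappa t\ge(1-\frac2s)\sin t$, which fails for small $t>0$.
\end{remark}

\section{The vector-valued case}

Vector-valued versions of these inequalities are also considered in \cite{MM}. Here they follow from the same computation. Let $|\cdot|$ denote the Euclidean norm of $\mathbf{C}^n$, and let $P_\pm$ and complex conjugation act coordinatewise.

\begin{corollary}
Theorems \ref{TH.1} and \ref{TH.2} hold, with the same constants, for functions with values in $\mathbf{C}^n$.
\end{corollary}

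\begin{proof}
For $z,w\in\mathbf{C}^n$ put $\xi=\sum_jz_jw_j$, and define $a,b,u,A,B$ by the formulas in the proof of Theorem \ref{TH.2}. Since $|\xi|\le|z||w|$, we still have $u\ge0$, and \eqref{EQ.POINT} holds unchanged. Moreover, as $q\ge2$,
\begin{equation*}
|\xi|+qu=\frac q4\big(|z|^2+|w|^2\big)-\Big(\frac q2-1\Big)|\xi|\ge|z||w|+\frac q4\big(|z|-|w|\big)^2 .
\end{equation*}
If $f$ is a trigonometric polynomial, $g=P_+f$ and $h=\overline{P_-f}$, then $\sum_jg_jh_j$ is an analytic polynomial vanishing at $0$. The upper estimates now follow as in Section \ref{SEC.PROOF}, and the lower estimate is inherited from the scalar case.
\end{proof}

\end{document}
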